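# Upward Planar Morphs with Logarithmically Many Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two topologically-equivalent upward planar straight-line drawings of an $n$-vertex plane $st$-graph are connected by an upward planar morph with $O(\log n)$ linear morphing steps. This improves exponentially on the $O(n)$ bound of Da Lozzo, Di Battista, Frati, Patrignani, and Roselli, and it holds whatever the coordinates of the two drawings are. As consequences, $O(\ell\log n)$ steps suffice for a biconnected upward plane graph with $\ell$ sources and sinks, and $O(\log n)$ steps suffice between two equivalent strictly convex drawings of an undirected graph in which every edge has the same lower end-vertex.

## 1 Introduction

A *morph* deforms one drawing of a graph continuously into another. It is *planar* if all its drawings are planar, and *upward planar* if, in addition, every edge points upward at all times. All drawings in this paper are straight-line. A *morphing step* is a linear morph, in which each vertex travels along a segment at constant speed. The complexity of a morph is its number of steps.

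Cairns [4] and Thomassen [14] showed that topologically-equivalent planar drawings can always be morphed into each other. Alamdari et al. [1] proved that $\Theta(n)$ steps are sufficient and, in the worst case, necessary. A linear lower bound also holds for convexifying a drawing [11].

The study of directed graphs was started by Da Lozzo et al. [5]; see [3] for later work on trees. They constructed upward planar morphs with $O(1)$ steps for plane $st$-graphs without transitive edges, $O(n)$ steps for plane $st$-graphs, and $O(n^2)$ steps for connected upward plane graphs. They also reduced the general problem to maximal plane $st$-graphs. They asked whether these graphs can be morphed in $O(1)$ steps and, failing that, which broad classes, series-parallel digraphs for instance, can be morphed in few steps. We know of no published sub-linear bound for plane $st$-graphs.

We show that the whole class of plane $st$-graphs, which includes the series-parallel digraphs, admits very short morphs. Between any two equivalent drawings of an $n$-vertex graph $G$ we construct:

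**i.** an upward planar morph with $O(\log n)$ steps, if $G$ is a plane $st$-graph;

**ii.** an upward planar morph with $O(\ell\log n)$ steps, if $G$ is a biconnected upward plane graph with $\ell$ sources and sinks;

**iii.** a planar morph with $O(\log n)$ steps, if $G$ is undirected, the drawings are strictly convex and have no horizontal edge, and each edge has the same lower end-vertex in both.

Result **i.** is the main one and implies the other two. We do not decide whether $O(1)$ steps are possible, and our steps, unlike those of [5], need not be unidirectional.

As in [1,4,5], we contract edges, morph the smaller graph, and put the contracted vertices back. Those algorithms spend a constant number of steps on each vertex. There are two obstacles to contracting many edges at once. A contraction may become possible only after a long chain of other contractions. Moreover, an edge of a separating triangle cannot be contracted at all, and separating triangles can be nested to linear depth.

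We use linear programming duality to show that only two kinds of edges, *valley* and *peak* edges, can prevent a change of $y$-coordinates in one step. Valleys are the forbidden configurations of Gronemann's bitonic $st$-orderings [8], under the name used in [2]. Our dual certificates resemble the discrete one-forms of Gortler, Gotsman, and Thurston [7]. They let us handle both obstacles in a constant number of steps. A further tool rests on the directed Tutte theorem of Haas et al. [9]. We schedule these tools along the dominator tree, in the manner of the tree contraction of Miller and Reif [12].

Section 2 contains preliminaries. Section 3 develops the geometric tools. Section 4 proves Result **i.**, and Section 5 derives Results **ii.** and **iii.** Section 6 lists open problems.

## 2 Preliminaries

We refer to [5,6] for standard terminology. A *plane $st$-graph* is an upward plane graph with a single source $s$ and a single sink $t$, both on the outer face. Its drawings are always required to be upward planar and to respect the embedding.

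**Maximal plane $st$-graphs.** Until Theorem 3, $G$ is a simple plane $st$-graph all of whose faces are bounded by 3-cycles. By *face* we mean internal face. The words *first*, *last*, *before*, and *after* refer to a fixed topological ordering. The successors of a vertex are ordered from left to right, and two consecutive ones bound a face with it. The same holds for predecessors.

A *triangle* is a 3-cycle. We write it as $(a,b,c)$, with *lower edge* $ab$, *long edge* $ac$, and *upper edge* $bc$. It *encloses* the faces in its interior; in particular, the boundary of a face encloses that face. A vertex is *inside* a triangle if it lies in the open interior. A triangle is *separating* if it has vertices both inside and outside. Any two triangles are nested or have disjoint interiors. We denote by $G[T]$ the triangle $T$ together with its interior. Both $G[T]$ and the graph obtained by deleting the interior of $T$ are maximal plane $st$-graphs.

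**Valleys and peaks.** A *valley edge* is an edge $ab$ such that $b$ is internal and $a$ is its only predecessor. Equivalently, $ab$ is the lower edge of two faces. Equivalently again, $b$ has two neighbors in the list of successors of $a$ and is a predecessor of both. A valley edge is the lower edge of every triangle containing it. Its tail is called a *hub*.

*Reversing* $G$ means reversing its edges and rotating the plane by $\pi$. Reversal turns valley edges and hubs into *peak edges* and *co-hubs*. Every statement below has a reversed version, which we use freely.

**Heights and links.** A *height function* is a map $y\colon V(G)\to\mathbb R$ that increases along every edge. A placement of the vertices orients a face *correctly* if it makes the face a non-degenerate triangle with the prescribed clockwise order. It is well known that a placement orienting all faces correctly is planar. The *slope* of a segment is $\Delta x/\Delta y$.

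The signed area of a face is linear in the $x$-coordinates when the heights are fixed, and vice versa. Hence the linear morph between two drawings with the same heights, or with the same $x$-coordinates, is upward planar.

Two height functions are *linked* if they are the heights of two drawings whose linear morph is planar and does not move the external vertices. Let $d(G)$ be the least $k$ such that any two height functions that agree on the external vertices are joined by a sequence of at most $k$ links. Our goal is to prove $d(G)=O(\log n)$.

**Two known tools.** The first is the transposition theorem [13]. If finitely many strict affine inequalities $g_i>0$ have no common solution, then some non-negative combination of the $g_i$, with coefficients not all zero, is a non-positive constant. The second is the following case of the directed Tutte theorem.

**Theorem 1 (Haas et al. [9]).** *Let each internal vertex $v$ of a maximal plane graph have a set $N^+(v)$ of neighbors, with positive weights summing to $1$. Suppose that, for every internal $v$ and every set $S\not\ni v$ of at most two vertices, an external vertex can be reached from $v$, avoiding $S$, by moves from a vertex $u$ to a vertex of $N^+(u)$. Place the external vertices at the corners of a correctly oriented triangle. Then exactly one placement makes every internal $v$ the weighted average of $N^+(v)$, and it orients all faces correctly.*

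If the weights also average a height function $y$, and the external vertices get their heights from $y$, then by uniqueness the drawing has heights $y$. Letting $N^+(v)$ contain all neighbors of $v$ shows that every height function belongs to some drawing, as is known [10,11].

## 3 Contractions and Fast Morphs

### 3.1 Undoing Contractions

Let $v$ be an internal vertex with at most two predecessors, let $u$ be the last of them, and suppose that $uv$ is on no separating triangle. Contracting $v$ into $u$ gives a maximal plane $st$-graph, and height functions restrict to height functions. We call this operation and its reversed version *elementary contractions*.

A set $K$ of internal vertices is *$k$-loose* if any two height functions that agree outside $K$ are joined by at most $k$ links.

**Lemma 1.** *If $G'$ is obtained from $G$ by elementary contractions and the set of removed vertices is $k$-loose in $G$, then $d(G)\le d(G')+2k$.*

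*Proof.* It suffices to extend any sequence of links of $G'$ to a sequence of links of $G$ of the same length. Looseness then joins its two ends to the given height functions. By induction, consider a single contraction of $v$ into $u$. In all drawings of all the links, we place $v$ at $u+\varepsilon D$, where $D$ is defined as follows.

If $u$ is the only predecessor of $v$, let $q$ and $q'$ be the leftmost and rightmost successors of $v$, and set $D=(q-u)+(q'-u)$. This vector points strictly between $uq$ and $uq'$, so both faces at $uv$ are correctly oriented.

Otherwise $v$ has another predecessor $p$, say to the left of $u$. The faces at $uv$ are $(p,u,v)$ and $(u,v,q')$. They are correctly oriented if $v$ is to the left of the upward lines $pu$ and $uq'$. By compactness, this holds at all times for $D=(-N,1)$ with $N$ large.

Every other face at $v$ is a perturbation of a face of $G'$. So, for one sufficiently small $\varepsilon>0$, all the extended drawings are upward planar. The vertex $v$ moves linearly in each link. Its height depends only on the heights in $G'$, so consecutive links fit together. ∎

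**Lemma 2.** *The interior of a separating triangle can be deleted by elementary contractions. If $T_1,\dots,T_r$ are separating triangles with disjoint interiors, $d(G[T_i])\le k$ for all $i$, and $G'$ is obtained by deleting their interiors, then $d(G)\le d(G')+2k$.*

*Proof.* Take an innermost separating triangle $(a,b,c)$ within the given one, and let $v$ be the first vertex inside it. The predecessors of $v$ are among $a$ and $b$, and $v$ is on no separating triangle. Contract $v$ and repeat. This proves the first statement.

Now consider two height functions that differ only inside the $T_i$, and fix a drawing of $G'$ with their common heights. Each link of $G[T_i]$ can be fitted into the face $T_i$ by an affine map that preserves heights and orientation. The links for different $i$ can run simultaneously. Thus the deleted set is $k$-loose, and Lemma 1 applies. ∎

### 3.2 Dual Labelings

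For a face $f=(p,q,r)$, let $\sigma_f=1$ if $q$ is to the right of $pr$, and $\sigma_f=-1$ otherwise. Given the heights, $f$ is correctly oriented if and only if

$$\sigma_f\big(\lambda(x_q-x_p)-(1-\lambda)(x_r-x_q)\big)>0,\qquad \lambda=\frac{y_r-y_q}{y_r-y_p}\in(0,1).\tag{1}$$

A non-negative combination of such expressions, for various values of $\lambda$, has the form

$$L_f=\sigma_f\big(A_f(x_q-x_p)-B_f(x_r-x_q)\big),\tag{2}$$

where $A_f$ and $B_f$ are both positive or both zero.

**Lemma 3.** *Let $\Delta$ consist of a cycle of $G$ and its interior. Give each face of $\Delta$ a form (2), with arbitrary $A_f,B_f$, and suppose that $\sum_f L_f$ does not depend on $x_v$ for any $v$ in the interior of $\Delta$. Then the edges of $\Delta$ have real labels $\varphi$ such that, for each face $f=(p,q,r)$,*
$$\varphi(pr)-\varphi(pq)=A_f,\qquad \varphi(qr)-\varphi(pr)=B_f.$$
*Moreover, $\sum_fL_f=\sum\varphi(uv)(x_v-x_u)$, where the sum is over the boundary edges, traversed clockwise from $u$ to $v$.*

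*Proof.* Label each face separately, giving $-A_f$, $0$, and $B_f$ to its lower, long, and upper edge. Then $L_f$ equals the stated sum taken around $f$. This remains true if a constant is added to the three labels.

Each interior edge has received two labels. The signed sum of their differences around an interior vertex $v$ is the coefficient of $x_v$ in $\sum_f L_f$, which is zero. Since $\Delta$ is a disk, the constants can therefore be chosen so that the two labels of every edge agree. The interior edges then cancel in the sum. ∎

A common constant may be added to all labels. We call an edge *positive* or *negative* according to its label. A face is *regular* if its three labels are equal, or increase strictly from the lower to the long to the upper edge.

Let $\mathcal F$ be a set of regular faces. To *descend* from an edge, we move to the lower edge of an incident face of $\mathcal F$, as long as this changes the edge. The label never increases, the tail never moves later, and the head moves earlier. The descent stops at an edge that is the lower edge of all its incident faces in $\mathcal F$. If there are two such faces, it is a valley edge. *Ascending* is the reversed process.

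**Lemma 4.** *Consider only the edges of the faces in $\mathcal F$, and suppose that some are positive. Let $r$ be the last head of a positive edge, and suppose that no negative edge has its head before $r$. Then the leftmost positive edge entering $r$ has no face of $\mathcal F$ on its left, and the rightmost one has none on its right.*

*Proof.* Suppose that the leftmost such edge $e$ has a face $f\in\mathcal F$ on its left.

- If $e$ is the lower edge of $f$, then the long edge is positive and has its head after $r$.
- If $e$ is the long edge, then the upper edge is positive and enters $r$ to the left of $e$.
- If $e$ is the upper edge, then the long edge enters $r$ to the left of $e$, so it is not positive. By regularity the lower edge is negative, and its head is before $r$.

Each case is a contradiction. The right side is symmetric. ∎

The next lemma deals with nested triangles of any depth.

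**Lemma 5.** *We have $d(G)\le1$ if (a) $G$ has no valley edge, or (b) there is a face $z$ such that every valley edge and every peak edge is on a triangle enclosing $z$.*

*Proof.* Let $y$ and $y'$ agree on the external vertices. It suffices to find $x$-coordinates satisfying (1) for all faces and for both $y$ and $y'$. If there are none, the transposition theorem gives forms (2), not all zero, with $\sum_fL_f\equiv0$. Lemma 3 gives a non-constant labeling in which all faces are regular and the three external edges have the same label, say $0$. We show that every labeling with regular faces and zero external edges vanishes.

(a) Let $\mathcal F$ contain all faces. A descent from a negative edge would stop at a valley edge, so no edge is negative. If some edge were positive, Lemma 4 would give a positive external edge.

(b) We use induction on the number of vertices. By (a), we may assume that a valley edge exists. Let $T=(a,b,c)$ be the outermost triangle that encloses $z$ and contains a valley or peak edge. All valley and peak edges are on $T$ or in its interior. Up to reversal, $ab$ is a valley edge. Let $\mathcal F$ be the set of faces outside $T$, and consider only their edges.

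An ascent from a positive edge stops at an edge of $T$ that is the upper edge of a face of $\mathcal F$. This is not the valley edge $ab$. It is not $bc$ either, since $a$ is the only predecessor of $b$. So it is $ac$, and no positive edge has its tail after $a$. A descent from a negative edge also stops on $T$, so no negative edge has its tail before $a$.

Suppose that a negative edge exists. The reversed Lemma 4 gives negative edges $e,e'$ with a common tail, where $e$ is equal to or to the left of $e'$. They are not external, so the interior of $T$ lies immediately to the left of $e$ and immediately to the right of $e'$. This is impossible: an edge of $T$ has the interior on one side only, and two edges of $T$ with a common tail have it between them.

Hence no edge is negative. Lemma 4 now excludes positive edges in the same way. So $\varphi$ vanishes outside $T$ and on $T$. The smaller graph $G[T]$ satisfies (b), and induction applies. ∎

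### 3.3 Collapsing Toward a Hub

Let $ab$ be a valley edge. To *absorb $b$ at $a$*, we delete the interiors of all triangles containing $ab$ and then contract $b$ into $a$. Arbitrarily long chains of absorptions can be performed at constant cost.

**Lemma 6.** *Let $G'$ be obtained from $G$ by a sequence of absorptions at hubs of $G$, none of which removes a hub of $G$. Then $d(G)\le d(G')+2$.*

*Proof.* Let $K_a$ be the set of vertices removed by the absorptions at $a$. By Lemmas 1 and 2, it suffices to show that $K=\bigcup_aK_a$ is 1-loose.

When a vertex is removed at $a$, its current predecessors are $a$ or are removed with it. A predecessor removed earlier was replaced by the hub at which it was removed, and hubs are never removed. Hence, in $G$, all predecessors of vertices of $K_a$ belong to $K_a\cup\{a\}$.

Let $c_1,\dots,c_k$ be the successors of $a$ in $G'$, from left to right. Undoing the absorptions one by one shows that the faces of $G$ whose first vertex is in $K_a\cup\{a\}$ form a disk $\Delta_a$. Its boundary is the cycle $a,c_1,\dots,c_k$, and its interior vertices are those of $K_a$. The faces outside these disks are faces of $G'$.

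Let $y_0$ and $y_1$ agree outside $K$, and put $y_\tau=(1-\tau)y_0+\tau y_1$. Fix a drawing of $G'$ with their common heights, and keep it still. We treat each disk separately, with $a$ as the origin and heights measured from $a$. At time $\tau$ we place $v\in K_a$ at
$$y_\tau(v)\,(\theta_v,1),$$
where the slope $\theta_v$ is to be determined. This motion is linear. The slopes $\theta_{c_1}<\dots<\theta_{c_k}$ of the edges $ac_i$ are fixed.

A face $f=(a,q,r)$ is correctly oriented if and only if $\sigma_f(\theta_q-\theta_r)>0$. This is a form (2) with $A_f=0$ and $B_f=1$.

Let $\mathcal F$ be the set of the other faces of $\Delta_a$. On the upper half-plane, the projective map $(x,y)\mapsto(x/y,-1/y)$ preserves orientation and the order of heights. So a face of $\mathcal F$ is correctly oriented at time $\tau$ if and only if $\theta$ satisfies (1) for a certain $\lambda(\tau)\in(0,1)$. By compactness, all these values lie in some interval $[\delta,1-\delta]$ with $\delta>0$. We impose (1) for both $\lambda=\delta$ and $\lambda=1-\delta$.

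Suppose that this finite system has no solution. The transposition theorem and Lemma 3 give a non-constant labeling of $\Delta_a$ in which the faces of $\mathcal F$ are regular, and
$$\varphi(aq)=\varphi(ar)\le\varphi(qr)$$
for every face $(a,q,r)$. We may thus assume that all edges at $a$ have label $0$, and then
$$\sum_{i<k}\varphi(c_ic_{i+1})(\theta_{c_{i+1}}-\theta_{c_i})\le0.\tag{3}$$

No face of $\Delta_a$ at $a$ has a negative edge. So a descent from a negative edge would stop at a valley edge leaving a vertex of $K_a$. Since $K_a$ contains no hub, no edge is negative. By (3), all boundary edges have label $0$.

Some edge is positive, and it belongs to a face of $\mathcal F$. Lemma 4 gives a vertex $r$ whose leftmost positive incoming edge has a face at $a$ on its left, and whose rightmost one has a face at $a$ on its right. These two faces contain two different edges from $a$ to $r$, contradicting the simplicity of $G$. ∎

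### 3.4 Sliding Hubs

Lemma 6 never removes a hub. The next lemma does. Call a vertex $v$ *nested* if there is a face $z_v$ such that every valley edge leaving $v$ is on a triangle enclosing $z_v$.

**Lemma 7.** *Let $W$ be a set of nested vertices. Suppose that each $v\in W$ is the head of a valley edge $a_vv$ that is on no separating triangle, and that the vertices $a_v$ are distinct and not in $W$. Then all the edges $a_vv$ can be contracted, and the resulting graph $G'$ satisfies $d(G)\le d(G')+2$.*

*Proof.* No two vertices of $W$ are adjacent. The third vertex of a triangle containing $a_vv$ is a successor of both $a_v$ and $v$. Contracting another edge $a_uu$ only creates edges leaving $a_u$, so it creates no such triangle. Hence all the contractions are elementary, and it suffices to show that $W$ is 1-loose.

Say that a point *sees the successors of $v$* if it is below them and the slopes of the segments joining it to them increase strictly in their left-to-right order. Such points form a convex set.

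**Claim.** *Every height function $y$ belongs to a drawing in which each $a_v$ sees the successors of $v$.*

Given two height functions that agree outside $W$, apply the claim to their pointwise maximum. Each $v\in W$ can then be put anywhere on the segment $a_vv$, except at $a_v$, and all faces remain correctly oriented. Sliding the vertices of $W$ along these segments gives the required link.

*Proof of the claim: a special case.* Suppose that each $v\in W$ has two consecutive successors $p_v,q_v$ such that every valley edge leaving $v$ ends at one of them. We show that we can even prescribe the barycentric coordinates of $v$ in the triangle $a_vp_vq_v$, provided that they are positive and consistent with $y$.

Let $c_1,\dots,c_k$ be the successors of $v$, with $p_v=c_m$ and $q_v=c_{m+1}$. The heights of $c_1,\dots,c_m$ rise to a maximum at some $c_i$ and then fall, where either part may be empty. Likewise, $c_{m+1},\dots,c_k$ have their maximum at some $c_j$. Replace the edges $vc_1,\dots,vc_{i-1}$ by $a_vc_2,\dots,a_vc_i$, and the edges $vc_{j+1},\dots,vc_k$ by $a_vc_j,\dots,a_vc_{k-1}$.

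Doing this for all $v\in W$ gives a maximal plane graph $H$. It is simple because no edge $a_vv$ is on a separating triangle and the $a_v$ are distinct. In $H$, the only common neighbors of $a_v$ and $v$ are $c_i$ and $c_j$.

For $v\in W$, let $N^+(v)=\{a_v,p_v,q_v\}$, with the prescribed weights. For every other internal vertex, let $N^+$ contain all its neighbors in $H$, with weights that average $y$.

We check the hypothesis of Theorem 1. Suppose that the set $X$ reachable from an internal vertex while avoiding $S$, with $|S|\le2$, has no external vertex. Each $N^+(u)$ contains a vertex below $u$ and one above $u$. So $S=\{s_1,s_2\}$, with $s_1$ below and $s_2$ above all of $X$. The vertices of $X\setminus W$ have all their neighbors in $X\cup S$.

The neighbors of a vertex $v\in X\cap W$ form a cycle that avoids $W$ and meets $X$. So they also lie in $X\cup S$, unless $s_1$ and $s_2$ are non-consecutive vertices of that cycle. In that case $s_1=a_v$, so there is at most one such exceptional $v$.

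If there is none, then $S$ is a 2-cut of $H$, which is impossible. Otherwise $\{a_v,s_2,v\}$ separates the non-empty set $X\setminus\{v\}$ from an external vertex. A 3-cut of a maximal plane graph induces a triangle. So $s_2$ is a common neighbor of $a_v$ and $v$ other than $c_i$ and $c_j$, again a contradiction.

Thus Theorem 1 gives a drawing of $H$ with heights $y$. Fix $v\in W$. After a translation and a shear, $a_v=(0,0)$ and $v=(0,h)$. Write $c_r=(x_r,y_r)$. Since $v$ is inside $a_vp_vq_v$, we have $x_m<0<x_{m+1}$. The order of the edges at $a_v$ and at $v$ in $H$ then gives $x_r<0$ for all $r\le m$. For $r<m$ we need both
$$\frac{|x_r|}{y_r}>\frac{|x_{r+1}|}{y_{r+1}}\qquad\text{and}\qquad\frac{|x_r|}{y_r-h}>\frac{|x_{r+1}|}{y_{r+1}-h}.$$

If $r<i$, a face of $H$ gives the first inequality. The second follows because $y_r<y_{r+1}$ and $y/(y-h)$ is decreasing. If $i\le r<m$, a face of $H$ gives the second inequality. The first follows because $y_r>y_{r+1}$ and $(y-h)/y$ is increasing.

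The right side is symmetric. So both $v$ and $a_v$ see the successors of $v$. Since $x_1<0<x_k$, the two faces of $G$ at $a_vv$ are also correctly oriented. Restoring the edges of $G$ gives the desired drawing.

*Proof of the claim: the general case.* We use induction on the number of vertices. For $v\in W$, let $T_v=(v,b_v,c_v)$ be the outermost triangle that encloses $z_v$ and contains a valley edge leaving $v$. If no valley edge leaves $v$, let $T_v$ be any face with first vertex $v$. Every valley edge leaving $v$ ends at $b_v$ or inside $T_v$.

Let $W_0$ consist of the vertices of $W$ that are inside none of these triangles. Since $b_v,c_v\notin W$, the triangles $T_v$ with $v\in W_0$ have disjoint interiors. Let $G_0$ be obtained by deleting these interiors. Then $G_0$ and $W_0$ fall under the special case, with $\{p_v,q_v\}=\{b_v,c_v\}$.

For each $v\in W_0$ such that $T_v$ is separating, form $G_v$ by adding $a_v$ to $G[T_v]$, with edges to $v,b_v,c_v$ and outer triangle $(a_v,b_v,c_v)$. This graph is smaller than $G$, because $b_v$ is internal in $G$. It satisfies the hypotheses of the lemma for $v$ together with the vertices of $W$ inside $T_v$. Draw it by induction.

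Now draw $G_0$ by the special case, giving each such $v$ the barycentric coordinates in $a_vb_vc_v$ that it has in the drawing of $G_v$. The affine map that matches $a_v,b_v,c_v$ in the two drawings also matches $v$, and it preserves heights and orientation. Using these maps to insert the graphs $G[T_v]$ proves the claim, and hence the lemma. ∎

## 4 Plane $st$-Graphs

We now schedule the tools of Section 3. A transformation of $G$ into $G'$ has *cost* $c$ if $d(G)\le d(G')+c$.

### 4.1 Marked Faces

We maintain a non-empty set $Z$ of *marked* faces. A triangle is *loaded* if it encloses a marked face. An edge is *guarded* if it is on a loaded triangle. A hub is *active* if an unguarded valley edge leaves it, and active co-hubs are defined by reversal. Let $\alpha$ be the number of active hubs plus the number of active co-hubs.

If $|Z|=1$ and $\alpha=0$, then Lemma 5(b) applies. We will start with all faces marked and remove a constant fraction of the marks at constant cost, while keeping $\alpha=O(|Z|)$. Apart from changing the marks and removing them together with their surroundings, we use only the following operations and their reversals:

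- **(O1)** contract an unguarded valley edge that is on no separating triangle;
- **(O2)** delete the interior of an unloaded triangle.

A vertex $u$ *dominates* $v$ if every directed path from $s$ to $v$ contains $u$. We need three simple facts.

- **(D1)** If the lower edge of $T=(a,b,c)$ is a valley edge, then $a$ dominates $b$ and all vertices inside $T$. Indeed, paths enter the interior only from $a$ or $b$.
- **(D2)** A vertex inside a triangle dominates only vertices inside it. Indeed, deleting the interior leaves an $st$-graph.
- **(D3)** A vertex $u\neq s$ that dominates another vertex is a hub. Indeed, the first such vertex is internal and has $u$ as its only predecessor.

**Lemma 8.** *Operations (O1) and (O2) preserve the marked faces, the loaded triangles, and the guarded valley and peak edges. They create no new hub or co-hub, and activate none. They preserve reachability and domination among the surviving vertices.*

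*Proof.* Suppose that (O1) contracts $b$ into $a$. No loaded triangle contains $ab$, so all of them survive. Every new valley edge leaves $a$, which was active. Only the out-degree of $a$ changes, and it remains at least $2$, so no peak edge is created. Every path from another vertex to $b$ passes through $a$, which gives the last statement.

Suppose that (O2) empties $T=(a,b,c)$. An edge with an end-vertex inside $T$ is unguarded, so no guarded edge is lost. The only possible new valley edge is $ab$, and it is new only if $b$ had a predecessor inside $T$. In that case, the first vertex inside $T$ from which $b$ is reachable had $a$ as its only predecessor. So $a$ was already active. Peak edges are symmetric. Finally, a path through the interior of $T$ can be shortcut by an edge of $T$. ∎

**The forest of hubs.** The *parent* of a hub is the closest other hub that dominates it, if there is one. For a marked face $z$, consider the hubs that have a valley edge on a triangle enclosing $z$. These triangles are nested, so by (D1) the hubs are totally ordered by domination. If there are any, the last of them is the *parent* of $z$.

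This defines a forest on the hubs and some of the marked faces. A hub is *supported* if it has a marked face as a descendant. Equivalently, it dominates the tail of a guarded valley edge, possibly itself. By Lemma 8, support is never lost under (O1) and (O2). An *unsupported leaf* is a hub without children. It is necessarily active.

**Cleaning.** Let $H$ be the current set of hubs. A *cleaning* has two stages.

1. While there is an unguarded valley edge $ab$ such that $b\notin H$ and no triangle containing $ab$ has a vertex of $H$ inside, absorb $b$ at $a$.
2. Delete the interior of every unloaded triangle $T$ such that $G[T]$ has no valley edge.

A cleaning consists of operations (O1) and (O2). It has cost $4$: apply Lemma 6 to the first stage, and Lemmas 2 and 5(a) to the maximal triangles of the second. The second stage does not change the set of valley edges.

Call $(G,Z)$ *tidy* if every hub is supported, and every unguarded valley edge ends at a hub and is on no separating triangle.

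**Lemma 9.** *(a) A cleaning deactivates every unsupported leaf and does not increase the number of unsupported leaves. (b) If all hubs are supported, then a cleaning makes $(G,Z)$ tidy.*

*Proof.* (a) An unsupported leaf $a$ dominates no other vertex of $H$. By (D1), the first stage continues as long as an unguarded valley edge leaves $a$.

It follows that an unsupported leaf after the cleaning had a child $w$ before it, and that $w$ ceased to be a hub. No guarded valley edge left $w$. Also, $w$ had no child hub, since otherwise (D3) would make it a hub after the first stage. So $w$ was an unsupported leaf. Distinct leaves give distinct children.

(b) By support and (D3), all vertices of $H\setminus\{s\}$ remain hubs. By support and (D2), a triangle with a vertex of $H$ inside is loaded. Hence, after the first stage, every unguarded valley edge ends in $H$.

For an unloaded triangle $T$, a valley edge of $G[T]$ would be unguarded and would therefore end at a vertex of $H$ inside $T$. So there is no such edge, and the second stage turns all remaining unloaded triangles into faces. ∎

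**Lemma 10.** *A tidy pair $(G,Z)$ with $h$ active hubs can be transformed, by operations (O1) and (O2) and at cost $6$, into a tidy pair with at most $h/2+|Z|-1$ active hubs.*

*Proof.* All leaves of the forest are marked faces, so at most $|Z|-1$ nodes have two or more children. For each active hub $a$, choose an unguarded valley edge $av$. By tidiness, $v$ is a child of $a$. Discard the pair $(a,v)$ if $a$ or $v$ has two or more children. Among the remaining pairs, keep those for which the depth of $a$ has the more frequent parity. We keep at least $h/2-(|Z|-1)$ pairs, and they are disjoint.

We show that each kept $v$ is nested. Suppose first that its only child is a marked face $z$. Then every valley edge leaving $v$ is guarded, and its loaded triangles enclose $z$.

Suppose next that the only child is a hub $w$. Let $z_v$ be a face at $w$, chosen to contain $vw$ if that edge exists. Consider a valley edge $vb$ with $b\ne w$. Then $b$ is not a hub, so $vb$ is on a triangle $T$ enclosing a marked face $z$.

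The face $z$ is a descendant of $v$, so its parent $w'$ is dominated by $w$. The hub $w'$ has a valley edge on a triangle enclosing $z$. By (D1), this triangle lies within $T$. Since $w'\neq v,b$, the hub $w'$ is inside $T$. There is a directed path from $v$ to $w'$ whose other vertices are $b$ or are inside $T$, and $w$ must lie on it. So $w$ is inside $T$, and $T$ encloses $z_v$.

We now contract all kept edges $av$ by Lemma 7, and then clean. By Lemma 9(b), the result is tidy. It remains to show that each pair decreases the number of active hubs. This is clear if $v$ was active.

Suppose that $v$ was inactive. We show that $a$ is now inactive. An unguarded valley edge leaving $a$ would end at a child hub of $a$, which can only be the former child $w$ of $v$. Before the contraction, let $b\ne v$ be the first vertex that is dominated by $v$ and from which $w$ is reachable, allowing $b=w$. Then $vb$ was a valley edge, and it was guarded. It survives as a guarded valley edge $ab$. If $b=w$, then $aw$ is guarded. Otherwise $w$ is still reachable from $b$, so $aw$ is not a valley edge. ∎

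### 4.2 Maximal Plane $st$-Graphs

**Lemma 11.** *If $|Z|=1$, then $d(G)=O(\alpha+1)$.*

*Proof.* While an unsupported hub exists, so does an unsupported leaf. By Lemma 9, at most $\alpha+1$ cleanings make $(G,Z)$ tidy. Each application of Lemma 10 then halves the number of active hubs, until none remains. Do the same for the co-hubs. By Lemma 8, this activates no hub. Now Lemma 5(b) applies. ∎

**Lemma 12.** *Suppose that $|Z|\ge2$ and $\alpha\le12|Z|$. At cost $O(1)$, the pair $(G,Z)$ can be transformed into a pair $(G',Z')$ with $1\le|Z'|\le0.825\,|Z|$ and $\alpha'\le12|Z'|$.*

*Proof.* Let $m=|Z|$. We proceed in two phases.

In **phase 1** we decrease $\alpha$. Let $h$ be the number of active hubs. Perform $120$ cleanings. Each of them deactivates all current unsupported leaves, and the number of these leaves never increases. So at most $h/120$ remain at the end. For each of them, mark a face incident to one of its valley edges. Now all hubs are supported. Clean once more, and apply Lemma 10 four times. Then do the same for the co-hubs.

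Let $m_1$ be the resulting number of marks, and $\alpha_1$ the resulting value of $\alpha$. We have
$$m\le m_1\le m+\frac{\alpha}{120}\le1.1\,m,\qquad \alpha_1\le\frac{\alpha}{16}+4m_1\le5m_1 .$$

In **phase 2** we remove marks. For each marked face $z$, let $T_z$ be the outermost triangle that encloses $z$ and no other marked face. These triangles have disjoint interiors. Call $z$ *light* if the vertices inside $T_z$ contribute at most $10$ to $\alpha_1$. At least $m_1/2$ marks are light.

For a light $z$, the pair $(G[T_z],\{z\})$ has at most $14$ active hubs and co-hubs, since the vertices of $T_z$ add at most two of each kind. By Lemma 11, $d(G[T_z])=O(1)$.

Choose a maximal set $Y$ of light marks such that every triangle enclosing at least two marks encloses one that is not in $Y$. By maximality, each light $z\notin Y$ is the only mark outside $Y$ in some triangle enclosing at least two marks. These triangles have disjoint interiors, and each encloses a mark of $Y$. So $Y$ contains at least half of the light marks. Shrink $Y$ to size $\lceil m_1/4\rceil$.

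For every $z\in Y$, delete the interior of $T_z$ and leave the resulting face unmarked. By Lemma 2, this has cost $O(1)$. The number of remaining marks satisfies
$$m_1/2\le|Z'|\le 3m_1/4\le0.825\,m .$$

By the choice of $Y$, every surviving loaded triangle remains loaded, except for the triangles $T_z$ with $z\in Y$. New valley and peak edges also lie on these triangles. Each of them therefore activates at most one hub and one co-hub, namely its first and its last vertex. Hence
$$\alpha'\le5m_1+2\lceil m_1/4\rceil\le6m_1\le12|Z'|.\qquad∎$$

**Theorem 2.** *Any two upward planar drawings of an $n$-vertex maximal plane $st$-graph $G$ are connected by an upward planar morph with $O(\log n)$ steps.*

*Proof.* Mark all faces, so that $|Z|<2n$ and $\alpha=0$. After $O(\log n)$ applications of Lemma 12, we have $|Z|=1$ and $\alpha\le12$. Lemma 11 then gives $d(G)=O(\log n)$.

The two given drawings may have different heights on the outer triangle $(s,o,t)$. To handle this, add three vertices $s',t',s''$ in turn, each adjacent to the three current external vertices. Let $s'$ and $s''$ be new sources and $t'$ a new sink, and let the successive outer triangles be $(s',o,t)$, $(s',o,t')$, and $(s'',s',t')$. Call the result $G^+$.

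The two height functions extend to $G^+$ so that they agree on $s'',s',t'$. They are thus joined by $d(G^+)=O(\log n)$ links. Restrict these links to $G$. Before the first link, between consecutive links, and after the last one, we have two drawings with the same heights. One step joins each such pair. The total is at most $2d(G^+)+1$ steps. ∎

### 4.3 General Plane $st$-Graphs

Da Lozzo et al. [5, Lemma 9] proved that if $f(r)$ steps suffice for all $r$-vertex maximal plane $st$-graphs, then an $n$-vertex plane $st$-graph can be morphed by applying this bound to a maximal supergraph with $O(n)$ vertices and adding two steps. Together with Theorem 2, this gives our main result.

**Theorem 3.** *Any two upward planar drawings of an $n$-vertex plane $st$-graph are connected by an upward planar morph with $O(\log n)$ steps.*

## 5 Upward Plane Graphs and Convex Drawings

The proof of [5, Theorem 5] morphs a biconnected upward plane graph by induction on its number of large angles, which equals its number of sources and sinks. Each inductive step uses a constant number of morphs of plane $st$-graphs with $O(n)$ vertices. Using Theorem 3 for these morphs gives the following.

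**Corollary 1.** *Any two upward planar drawings of an $n$-vertex biconnected upward plane graph with $\ell$ sources and sinks are connected by an upward planar morph with $O(\ell\log n)$ steps.*

Theorem 3 also applies to undirected graphs.

**Corollary 2.** *Let $\Gamma_0$ and $\Gamma_1$ be topologically-equivalent strictly convex drawings of an $n$-vertex plane graph, for instance any two planar drawings of a maximal plane graph. Suppose that no edge is horizontal and that every edge has the same lower end-vertex in both drawings. Then there is a planar morph from $\Gamma_0$ to $\Gamma_1$ with $O(\log n)$ steps.*

*Proof.* Orient the edges upward. By convexity, every vertex except the lowest and the highest has a predecessor and a successor. So we obtain a plane $st$-graph. Its upward embedding is determined by the plane embedding and the outer face, and is therefore the same in both drawings. Theorem 3 applies. ∎

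## 6 Conclusions and Open Problems

We have shown that $O(\log n)$ steps suffice to morph upward planar drawings of any plane $st$-graph. For triangulations, this means that a planar morph can require more than logarithmically many steps only if, along the way, some edge has to become horizontal.

We have proved no lower bound, and the exact order of growth for plane $st$-graphs remains to be determined. Our steps move different vertices in different directions, and we ask whether $O(\log n)$ unidirectional steps suffice as well. Finally, our proof uses compactness and linear programming duality, and we have not bounded the running time or the bit length of the intermediate coordinates. It would be interesting to obtain such bounds while keeping the number of steps logarithmic.
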